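\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[dfn]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Geometric Manin's Conjecture beyond Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Movable Bend-and-Break with the sharp bound $n+2$ for projective $n$-folds whose rational curves of low anticanonical degree satisfy an expected dimension condition. The anticanonical divisor need not be nef or big. If such a variety is rationally connected, we show that every large class inside the cone of free curves has exactly one Manin component. This applies to Gorenstein terminal Fano threefolds without planes, and to blow-ups of del Pezzo varieties at arbitrarily many very general points.
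\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. Geometric Manin's Conjecture, introduced in \cite{LT19}, predicts that a sufficiently positive curve class on a Fano variety is represented by a fixed number of families of rational curves, once the accumulating families are discarded. It is known, for example, for del Pezzo surfaces \cite{Testa}, for most general Fano hypersurfaces \cite{HRS,RY}, and for smooth Fano threefolds \cite{BLRT,BJ}. Okamura \cite{Oka} proved Movable Bend-and-Break for terminal factorial Fano threefolds without E5 contractions. He deduced the conjecture for factorial del Pezzo threefolds of degree at least $3$.

The usual strategy is to break a free curve into free curves of small anticanonical degree, and then to classify the finitely many families that remain. The finiteness comes from the ampleness of $-K_X$. On other rationally connected varieties there can be infinitely many families of anticanonical degree $2$, and no classification is available. In this paper we remove both the ampleness and the classification. What we keep is a condition on curves of low anticanonical degree.

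\subsection*{Main results}
Throughout, $X$ is either a smooth projective variety of dimension $n\ge2$, or a projective threefold with Gorenstein terminal singularities (so that $n=3$). We write $U$ for its smooth locus and set $\kappa(\alpha)=-K_X\cdot\alpha$. Free curves are required to lie in $U$.

\begin{dfn}
We say that $X$ satisfies (R) if every nonzero curve class $\alpha$ with $\Mb_{0,2}(X,\alpha)\neq\emptyset$ has $\kappa(\alpha)\ge0$, and the image of the evaluation map $\Mb_{0,2}(X,\alpha)\to X\times X$ has dimension at most $\kappa(\alpha)+n-1$.
\end{dfn}

The number $\kappa(\alpha)+n-1$ is the expected dimension of $\Mb_{0,2}(X,\alpha)$. The condition is vacuous for $\kappa(\alpha)>n$, so it allows non-dominant families of large excess dimension.

\begin{thm}[Movable Bend-and-Break, \S3]\label{MBB}
Suppose that $X$ satisfies {\rm(R)}. Then every component of $\Mb_{0,0}(X)$ generically parametrizing free curves with $\kappa\ge n+2$ contains a union of two free curves.
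\end{thm}

Lines in $\PP^n$ show that the bound is sharp. For Fano threefolds this recovers \cite[Theorem 1.3]{Oka}.

We call a component of $\Mb_{0,0}(X)$ a \emph{Manin component} if its general member is free and its evaluation map has irreducible general fiber. Thus we discard the families that are not dominant, and those that lift to a cover of $X$ of degree at least $2$. For factorial Fano threefolds without E5 contractions this agrees with \cite[Definition 6.1]{Oka}, by \cite[Theorem 1.2 and Proposition 4.1]{Oka}. Let $\mathcal C\subset H_2(U,\RR)$ be the interior of the convex cone spanned by free rational curves.

\begin{thm}[\S6]\label{GMC}
Suppose that $X$ is rationally connected and satisfies {\rm(R)}. Then $\mathcal C\neq\emptyset$. Let $\sigma\subset\mathcal C\cup\{0\}$ be any closed cone. Then all but finitely many classes $\beta\in H_2(U,\ZZ)$ lying over $\sigma$ are represented by exactly one Manin component.
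\end{thm}

For smooth $X$, the torsion subgroup of $H_2(X,\ZZ)$ has order $|\mathrm{Br}(X)|$. So each large integral numerical class in $\sigma$ has exactly $|\mathrm{Br}(X)|$ Manin components.

\begin{thm}[\S6]\label{examples}
Condition {\rm(R)} holds in each of the following cases.
\begin{enumerate}
\item $X$ is a threefold on which irreducible rational curves with $\kappa\le1$ move in families of dimension at most $\kappa$. This includes every Gorenstein terminal Fano threefold with no $2$-dimensional family of $-K_X$-lines.
\item $X$ is the blow-up of a terminal del Pezzo threefold, such as $\PP^3$, at any number of very general points.
\item $X$ is the blow-up of a smooth del Pezzo variety of dimension at least $3$ and degree at least $3$, such as a cubic hypersurface, at any number of very general points.
\end{enumerate}
\end{thm}

Case (1) contains all the threefolds of \cite[Theorem 1.3]{Oka}, by \cite[Corollary 3.6]{Oka}. Cases (2) and (3) leave the class of varieties of Fano type: already $\PP^3$ blown up at eight very general points is not a Mori dream space.

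Theorem \ref{GMC} makes no assertion about classes approaching the boundary of $\mathcal C$. We do not know whether it holds without (R). Theorem \ref{MBB} does not, as Example \ref{unbreakable} shows.

\subsection*{Outline}
Section 2 organizes families of free curves into a commutative monoid. Section 3 proves Theorem \ref{MBB}, together with a refinement that splits the intersection of a curve with a given divisor. Section 4 shows that homologous free curves become deformation equivalent after attaching copies of one prescribed curve $y$. Section 5 shows that every large Manin component already contains many copies of such a $y$ of bounded degree; this replaces the finiteness available on Fano varieties. Section 6 proves Theorems \ref{GMC} and \ref{examples}.

Sliding nodes along free curves is a technique of \cite{HRS,LT19}. The idea in Section 4, correcting a smooth map by inserting many small spheres, goes back to Donaldson \cite{Don} and Gournay \cite{Gou}. Approximation theorems of this kind for rationally connected varieties are due to Du, Guo and Xie \cite{DGX}. See \cite{HW,Stab} for related results on one-cycles and on stabilized spaces of spheres. We give a direct proof because we need prescribed spheres in an open variety.

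\section{Preliminaries}

\subsection{Free rational curves}
Fix an embedding $X\subset\PP^N$ and write $\deg$ for the corresponding degree. A \emph{free family} is a component of $\Mb_{0,0}(X)$ whose general member is free. It has a class in $H_2(U,\ZZ)$, and there are finitely many free families of bounded degree.

We use the following facts from \cite[II.3 and II.7]{Kol}. Evaluation at one point is smooth on the space of free curves. Trees of free curves are unobstructed and smooth to free curves. A general member of a free family avoids a given closed subset of codimension $2$, and is transverse to a given reduced divisor. We call a free family \emph{big} if it has positive degree on every prime divisor of $U$.

\begin{lem}\label{basic}
If $X$ is rationally connected, then $U$ is simply connected and there is a big family of very free curves.
\end{lem}
\begin{proof}
A resolution of $X$ is simply connected, hence so is $X$. The singularities of $X$, if any, are isolated threefold hypersurface singularities. Their links are simply connected, so $U$ is simply connected.

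Given a prime divisor $D\subset U$, take a rational curve on a resolution that passes through two very general points and meets $D$ transversally at a point. A general deformation of its image in $X$ lies in $U$ by \cite[Lemma 2.4]{Oka}. It is very free and still meets $D$. One very free family misses only finitely many prime divisors, so gluing finitely many such curves gives a big family.
\end{proof}

\subsection{The monoid of sheets}
Fix a very general point $x\in U$. For a free family $M$, consider the smooth irreducible variety of free maps $f\colon\PP^1\to U$ in $M$. Evaluation at $\infty$ is a topological fibration over a dense open set $U_M\ni x$. We call the components of its fiber over $x$ the \emph{sheets} of $M$. The group $\pi_1(U_M,x)$ permutes them transitively. The family is Manin exactly when it has one sheet, and we then identify it with that sheet.

Let $\fM$ be the set of all sheets, together with a unit element. Given sheets $a$ and $b$, attach a member of each to a marked component contracted to $x$. The result is a smooth point of the space of pointed stable maps through $x$, so it determines a sheet $ab$. This makes $\fM$ a commutative monoid, and the product commutes with monodromy.

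\begin{lem}\label{factor}
If $M$ contains a union of two free curves from the families $A$ and $B$, then every sheet of $M$ is the product of a sheet of $A$ and a sheet of $B$.
\end{lem}
\begin{proof}
Moving the node to $x$ proves this for one sheet. Monodromy gives the others.
\end{proof}

For a sheet $z$, let $z^\#$ be the product of all sheets of its family. It is invariant under monodromy, hence Manin.

\begin{lem}\label{slide}
Let $X$ be rationally connected and let $m\in\fM$ be big and Manin.
\begin{enumerate}
\item For every $a\in\fM$, the product $ma$ is Manin.
\item Suppose that $m=rz^s$ with $s\ge1$, and that the family of $z$ has $e$ sheets. Then $r(z^\#)^{\lfloor (s-1)/e\rfloor}$ divides $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a free family $Z$. For a sheet $a$ of any family, with general member $f$, let $G_a$ be the group of permutations of the sheets of $Z$ induced by $\pi_1(f^{-1}(U_Z),\infty)$. It is the same for all members of $a$ that meet $U\setminus U_Z$ transversally at general points of its divisorial part. Van Kampen's theorem, applied to a smoothing, gives $G_{ab}=\langle G_a,G_b\rangle$.

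Attach a member of a sheet $z$ of $Z$ to $f$, and carry the node around a loop in $f^{-1}(U_Z)$. This is a path of unobstructed stable maps through $x$. Hence
\[
a\cdot g(z)=a\cdot z\qquad\text{for all }g\in G_a .
\]

Transporting the base point around a loop $g$ gives $G_{g(m)}=gG_mg^{-1}$. As $m$ is Manin, $G_m$ is normal in the full monodromy group. As $m$ is big, $G_m$ contains a meridian of each divisorial component of $U\setminus U_Z$. These meridians normally generate $\pi_1(U_Z)$, since $U$ is simply connected. Thus $G_m$ is transitive.

For (1), take $Z$ to be the family of $a$. Then $ma$ is invariant under monodromy. For (2), take $Z$ to be the family of $z$. The group $G_{rz}=G_m$ is transitive, so each of the other $s-1$ factors $z$ can be replaced by any sheet of $Z$.
\end{proof}

\begin{lem}\label{quotient}
Let $y$ be Manin. There are $j\ge1$ and a dominant rational map $\pi\colon U\dashrightarrow B$ such that a general member $f$ of $y^j$ is contracted by $\pi$, and the positive part of $f^*T_U$ is generically $\ker d\pi$. If $y$ is big, then $B$ is a point, so $y^j$ is very free.
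\end{lem}
\begin{proof}
Let $\pi$ be the quotient by chains of free members of $y$ \cite[IV.4.13]{Kol}. Two general points of a general fiber are joined by a chain of some fixed length $j$, and such chains smooth to members of $y^j$. General members of $y$ avoid the indeterminacy locus and are contracted. Hence $y$ and $y^j$ have degree zero on the pullback of a hyperplane of $B$.

So the members of $y^j$ through a general point sweep out its fiber. The assertion on $f^*T_U$ follows from \cite[II.3.10]{Kol}. If $\dim B>0$, we have found a divisor of degree zero on $y$, so $y$ is not big.
\end{proof}

\section{Movable Bend-and-Break}

In this section $X$ satisfies (R). We first note two consequences. A stable map through a very general point has $\kappa\ge2$, since one of its components lifts to a free curve on a resolution. The stable maps of a fixed class with $\kappa=0$ sweep out a set of dimension at most $n-2$, since the pairs of points they join form a set of dimension at most $n-1$.

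\subsection{Complete families with controlled degenerations}
Let $M$ be a free family of degree $d$ and anticanonical degree $\kappa$. Let $M^{(2)}\subset\Mb_{0,2}(X)$ be the corresponding component, of dimension $\kappa+n-1$. Let $W$ be a component of the fiber of $M^{(2)}\to X\times X$ over a general point $(p_1,p_2)$ of the image. Call $(C,u_1,u_2,f)\in M^{(2)}$ \emph{bad} if $u_1$ and $u_2$ lie on different components and $f$ is not a union of two free curves.

\begin{prop}\label{contract}
There is a generically finite morphism from $W$ to a projective variety under which the image of the bad locus has dimension at most $\dim W-2$.
\end{prop}
\begin{proof}
We work on the open subset of $M^{(2)}$ where $f(u_1)\ne f(u_2)$ and neither point lies on the hyperplane $x_0=0$.

Let $R_i$ be the component containing $u_i$, with a coordinate $t$ such that $u_i=\infty$. Write $f|_{R_i}$ using coprime polynomials. Multiply them by $\prod_j(t-t_j)^{d_j}$, where the $t_j$ are the nodes on $R_i$ and $d_j$ is the degree of the tree attached at $t_j$. This gives $(P_0:\dots:P_N)$ with $P_0$ monic of degree $d$. It is Givental's contraction to quasi-maps, which is algebraic in families \cite{Giv}.

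Translate $t$ so that the roots of $P_0$ sum to zero. From each other $P_k$, subtract the multiple of $P_0$ that kills the coefficient of $t^d$. Give the coefficients of $t^{d-l}$ weight $l$. These coefficients, for $l\ge1$, are not all zero. Indeed, either $f|_{R_i}$ is nonconstant, or $R_i$ has two nodes with $d_j>0$ by stability. We obtain a morphism $\phi_i$ to a weighted projective space.

For irreducible $C$, the values of $f(u_1)$ and $\phi_1$ determine $(C,u_1,f)$. So $(\phi_1,\phi_2)$ is generically finite on $W$.

Consider an irreducible family of bad maps of fixed combinatorial type, on which both $f(u_1)$ and $f(u_2)$ dominate $X$. On this family, $f(u_i)$ and $\phi_i$ depend only on $f|_{R_i}$ and the special points of $R_i$. It suffices to show that these data, for $i=1,2$ together, vary in dimension at most $\kappa+n-3$.

Let $T$ be the tree joining $R_1$ to $R_2$, including all its branches. By stability it is either empty or nonconstant. Let $q_i\in R_i$ be the node pointing toward the other marked point, and call the remaining trees attached to $R_1\cup R_2$ \emph{side trees}. Put $\kappa_i=\kappa(R_i)$.

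Suppose first that the general $R_i$ map into $U$, so that they are free or constant. The stack of triples $(f|_{R_i},u_i,q_i)$ has dimension $\kappa_i+n-1$, and it is smooth over $U$ by evaluation at $q_i$. The pair $(f(q_1),f(q_2))$ lies on the diagonal if $T$ is empty. Otherwise it lies in a set of dimension at most $\kappa(T)+n-1$, by (R). So the two triples together vary in dimension at most
\begin{equation}\label{count}
\begin{cases}
\kappa_1+\kappa_2+n-2&\text{if }T=\emptyset,\\
\kappa_1+\kappa_2+\kappa(T)+n-3&\text{if }T\ne\emptyset.
\end{cases}
\end{equation}

Now add the node of a side tree $S$. If its image dominates $X$, it adds at most one parameter, while $\kappa(S)\ge2$. Otherwise it has finitely many possible positions on $R_i$, while $\kappa(S)\ge0$.

Hence the total can exceed $\kappa+n-3$ only if $T$ is empty, all side trees have $\kappa=0$, and equality holds in \eqref{count}. In that case $R_1\cup R_2$ is general in a component of the space of unions of two free curves. It therefore avoids the codimension $2$ locus swept out by the side trees. So there are no side trees, and the map is not bad.

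Finally, suppose that $n=3$ and some $R_i$ meets a singular point. Lift to a resolution $\tilde X$. The lift is free, and has anticanonical degree at most $\kappa_i-1$ because $X$ is Gorenstein and terminal. We repeat the count on $\tilde X$.
\begin{itemize}
\item If neither $f(q_i)$ is singular, the bound \eqref{count} drops by at least one.
\item If both are singular, their lifts vary in dimension at most $4$. The bound becomes $\kappa_1+\kappa_2$.
\item If exactly one is singular, then $T\neq\emptyset$. The other point varies in dimension at most $1+\kappa(T)$, by the remarks opening this section. The lifted pair varies in dimension at most $3+\kappa(T)$, and the bound becomes $\kappa_1+\kappa_2+\kappa(T)$.
\end{itemize}
After adding the side trees, the total is at most $\kappa=\kappa+n-3$ in each case.
\end{proof}

Assume that $\dim W>0$, and let $W'\to W$ be a generically finite surjective morphism of projective varieties. Take a general complete intersection curve in $(\phi_1,\phi_2)(W)$, and a curve in $W'$ dominating it. We obtain a complete curve through a general point of $W'$, with general tangent direction, that lies over no bad point. We call it a \emph{good curve}.

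\subsection{Breaking}
\begin{proof}[Proof of Theorem \ref{MBB}]
If $\kappa\ge n+2$, then $\dim W>0$. Take a good curve in $W$, and suppose that $u_1$ and $u_2$ lie on the same component in all its members. In the notation defining $\phi_1$, the value $P_0(u_2)$ has weight $d$. It never vanishes, because $u_2$ is not a node and $p_2\notin\{x_0=0\}$. So $\phi_1^*\mathcal O(d)$ has degree zero and $\phi_1$ is constant on the curve, a contradiction. Thus some member separates $u_1$ from $u_2$. It is not bad, so it is a union of two free curves.
\end{proof}

\begin{prop}\label{split}
Let $E$ be an effective divisor on $U$. Suppose that, near a general point of $W$, there are points $v_1,v_2\in f^{-1}(E)$ such that the cross-ratio of $u_1,u_2,v_1,v_2$ is nonconstant. Then $M$ contains a union of two free curves, each of positive degree on $E$.
\end{prop}
\begin{proof}
Let $W'\subset\Mb_{0,4}(X)$ be the closure of the family of these four-pointed maps. A good curve in $W'$ surjects onto $\Mb_{0,4}$. So one of its members has a node separating $\{u_1,v_1\}$ from $\{u_2,v_2\}$. Each side is nonconstant, since it joins $p_i$ to the closure of $E$. Hence the node survives when we forget $v_1$ and $v_2$. The resulting map is not bad, so it is a union of two free curves. Each meets $E$ without being contained in it.
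\end{proof}

\begin{ex}\label{unbreakable}
Let $S$ be the blow-up of $\PP^2$ at nine very general points, with line class $H$. Let $X\to S$ be a smooth projective compactification, with divisorial boundary, of the complement of the zero section in $H^{\oplus2}$. The surface $S$ has conic bundles whose fibers have arbitrarily large $H$-degree $d$. Such a fiber, together with two sections of $H$ on it without common zero, gives a free curve in $X$ with $\kappa=2d+2$.

Suppose that it deforms to a union of two free curves. Both have degree zero on the boundary. One of them projects to a point of $S$, because the fiber has $-K_S$-degree $2$. Its general deformation is then a complete curve in $\CC^2\setminus\{0\}$, which is absurd.
\end{ex}

\section{Stable equivalence}

In this section $X$ is rationally connected. Condition (R) is not needed.

\begin{thm}\label{stable}
Let $y\in\fM$ be big and Manin.
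\begin{enumerate}
\item For $\beta\in H_2(U,\ZZ)$ and $k\gg0$, the class $\beta+k[y]$ is the class of a free family.
\item If $a,b\in\fM$ have the same class, then $ay^k=by^k$ for $k\gg0$.
\item Every element of $\fM$ divides a power of $y$.
\end{enumerate}
\end{thm}

Part (3) follows from the others: given $a$, choose $b$ of class $k[y]-[a]$, and apply (2) to $ab$ and $y^k$.

By Lemma \ref{quotient} we may replace $y$ by a power and assume it very free. Let $V\subset U$ be the open set swept out by the immersed very free members of $y$, which we call \emph{teeth}. As $y$ is big, $U\setminus V$ has codimension at least $2$. So $V$ is simply connected and $\pi_2(V)=H_2(U,\ZZ)$. At each point of $V$ the tangent lines of teeth span the tangent space, since evaluation of $1$-jets is smooth at a very free curve.

\subsection{Combs}
Call two free families \emph{equivalent} if they agree after multiplication by suitable powers of $y$. Given any holomorphic map $g\colon\PP^1\to V$, attach teeth to its graph in distinct fibers of $V\times\PP^1\to\PP^1$. On the handle, the normal bundle of this comb is $g^*T_V$ with simple poles allowed in the directions of the teeth \cite[Lemma 2.6]{GHS}.

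With enough general teeth the normal bundle is globally generated and has no $H^1$. The comb is then unobstructed and smooths to the graph of a free curve. Attaching one more tooth multiplies the resulting family by $y$. So $g$ determines an equivalence class $\langle g\rangle$. For free $g$ it is the class of the family of $g$.

If $g_\tau$ are the handles of a continuous family of combs, in which nodes are allowed to be smoothed, then $\langle g_\tau\rangle$ is locally constant. Indeed, extra teeth that make one comb unobstructed extend to the nearby combs, because teeth are free.

\begin{prop}\label{runge}
Let $F_\tau\colon\PP^1\to V$, for $\tau\in[0,1]$, be a smooth family of smooth maps. There are holomorphic maps $g_\tau\colon\PP^1\to V$ such that
\begin{itemize}
\item $[g_\tau]-[F_\tau]\in\ZZ[y]$;
\item $g_\tau=F_\tau$ whenever $F_\tau$ is holomorphic;
\item $\langle g_\tau\rangle$ is independent of $\tau$.
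\end{itemize}
\end{prop}

Applying this to a smooth representative of $\beta$ gives Theorem \ref{stable}(1). For (2), apply it to a homotopy in $V$ between general members of the families of $a$ and $b$. The two families become equal after multiplication by a power of $y$. The resulting family has only one sheet, by Lemma \ref{slide}(1).

\subsection{Proof of Proposition \ref{runge}}
A \emph{chart} is a holomorphic family of teeth $\Phi\colon B\times\PP^1\to V$, with $B$ a ball in $\CC^{n-1}$, that embeds $B\times\{|h|<1\}$ as an open subset of $V$. On that open set we have coordinates $(w,h)$ and the vector field $\partial/\partial h$.

Choose charts $\Phi_1,\dots,\Phi_m$, with open sets $V_i$ and vector fields $\xi_i$, such that the $\xi_i$ span $T_V$ along the image of $F$. A partition of unity gives smooth $(1,0)$-forms $\theta_i$, compactly supported in $V_i$, with $\sum_i\theta_i(v)\xi_i=v$ along that image.

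\smallskip\noindent\emph{Step 1: a perturbed equation.}
Identify the bundles $F_\tau^*T_V$ smoothly with one holomorphic bundle $\mathcal E$. Choose a smooth exponential map $e_\tau(t,u)$, defined near the zero section and holomorphic in $u$, with $e_\tau(t,0)=F_\tau(t)$ and with fiber derivative the identity there. Its inverse can be built by patching local holomorphic coordinates.

For a small section $u$, put $f(t)=e_\tau(t,u(t))$. Consider the equation
\begin{equation}\label{CR}
\db f=\sum_i\nu_i\,\xi_i(f),\qquad \nu_i=\theta_i(\db F_\tau+\lambda).
\end{equation}
Here $\theta_i$ is evaluated at $F_\tau(t)$, and $\lambda$ lies in a finite-dimensional space $L$ of smooth $\mathcal E$-valued $(0,1)$-forms. In terms of $u$, the equation reads $\db u=G_\tau(u,\lambda)$, where $G_\tau$ is pointwise holomorphic in $(u,\lambda)$.

The pair $(0,0)$ is a solution. The linearization there is a Cauchy--Riemann operator in $u$, minus $\lambda$. Its cokernel is finite-dimensional, so by compactness we can choose $L$ to make it surjective for all $\tau$.

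Let $\pi_0$ and $\pi_1$ be the harmonic projections to $H^0(\mathcal E)$ and $H^1(\mathcal E)$, and let $P$ be the Green operator for $\db$. On the H\"older space $C^{1/2}$, the equation is equivalent to the vanishing of
\[
\Psi_\tau(u,\lambda)=\bigl(u-\pi_0u-PG_\tau,\ \pi_1G_\tau\bigr)\in\ker\pi_0\oplus H^1(\mathcal E).
\]
The derivative of $\Psi_\tau$ at the origin is surjective. Choose right inverses $Q_\tau$ depending continuously on $\tau$.

\smallskip\noindent\emph{Step 2: discretization.}
Use the coordinates $t$ and $1/t$ on the two hemispheres. In each, take the squares of a grid of side $1/k$ that lie in that hemisphere. In every square place $m$ disjoint closed discs of radius $1/(3mk)$, labelled $1,\dots,m$.

Replace $\nu_i$ by a form supported on the discs labelled $i$. On such a disc $D$, with center $t_D$, it is the constant form
\[
c_D\,d\bar t=\frac{9m^2}{\pi}\,\nu_i(t_D).
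\]
The factor is the ratio of the areas of the square and the disc. So the new forms are uniformly bounded and converge weakly to $\nu_i$ as $k\to\infty$. Let $\Psi_\tau^k$ be the resulting map.

The operator $P\colon L^\infty\to C^{2/3}$ is bounded, and $C^{2/3}\subset C^{1/2}$ is compact. Hence $P$ takes bounded sequences that tend weakly to zero to null sequences in $C^{1/2}$. Moreover, a ball of $C^{1/2}$ is relatively compact in $C^0$. It follows that $\Psi_\tau^k\to\Psi_\tau$ uniformly in $\tau$ and on a small ball about the origin. These maps are holomorphic, so their derivatives converge uniformly on a smaller ball.

Fix a large $k$. The contraction principle gives a unique small solution of $\Psi^k_\tau\circ Q_\tau=0$, continuous in $\tau$. If $F_\tau$ is holomorphic, this solution is zero. We obtain continuous maps $f_\tau$, close to $F_\tau$ and holomorphic off the discs.

\smallskip\noindent\emph{Step 3: inserting teeth.}
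Let $D$ be a disc with label $i$ and radius $\rho$. If $F_\tau(t_D)\notin\operatorname{supp}\theta_i$, then $c_D=0$ near $\tau$, and we leave $f_\tau$ unchanged on $D$. Otherwise $f_\tau(D)\subset V_i$, and on $D$ we have
\[
f_\tau(t)=\Phi_i\bigl(w(t),\,h_0(t)+c_D(\bar t-\bar t_D)\bigr)
\]
with $w$ and $h_0$ holomorphic. Replace this by
\[
\Phi_i\Bigl(w(t),\,h_0(t)+\frac{c_D\rho^2}{t-t_D}\Bigr).
\]
This is defined because $\Phi_i$ is defined on all of $B\times\PP^1$. The two expressions agree on $\partial D$.

Doing this on every disc gives a map $g_\tau$ that is continuous and holomorphic off finitely many circles. It is therefore holomorphic. Each disc with $c_D\neq0$ adds $[y]$ to its class. As $c_D\to0$, the graph acquires the tooth $\Phi_i(w(t_D),\cdot)$. So, locally in $\tau$, the $g_\tau$ are the handles of a continuous family of combs, and $\langle g_\tau\rangle$ is constant. \qed

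\section{Factors of bounded degree}

In this section $X$ is rationally connected and satisfies (R). Theorem \ref{MBB} produces many factors of bounded degree. However, they may all miss some divisor, while the rest of the curve stays in a few pieces of very large degree. The next lemma lets us break those pieces as well.

\begin{lem}\label{cross}
Let $y$ be Manin and not big. Then there are an effective divisor $E$ on $U$, a nonzero linear form $\ell$ on $H_2(U,\RR)$, and an integer $k\ge1$ such that
\begin{enumerate}
\item $E\cdot y=\ell(y)=0$, and $\ell\ge0$ on free curves;
\item if $\gamma\in\fM$ and $\ell(\gamma)\ge k$, then $\gamma y^k=\gamma'\gamma''$ with $E\cdot\gamma'>0$ and $E\cdot\gamma''>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $j$ and $\pi\colon U\dashrightarrow B$ from Lemma \ref{quotient}. By Lemma \ref{factor}, part (2) reduces to the hypothesis of Proposition \ref{split} for the family of $\gamma y^k$.

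Suppose that $B$ is a point. Let $E$ be a prime divisor with $E\cdot y=0$, let $\ell$ be the degree on $E$, and put $k=3j$. The form $\ell$ is nonzero, being positive on a complete intersection curve in $U$. The family of $\gamma y^k$ contains a comb with three very free teeth. So all summands of $f^*T_U$ have degree at least $3$ for its general member $f$. Choose two points $v_1,v_2\in f^{-1}(E)$. There is a section of $f^*T_U$ that vanishes at $u_1,u_2,v_2$ and is transverse to $E$ at $v_1$. It changes the cross-ratio.

Now suppose that $\dim B>0$. Write $\pi=(s_0:\dots:s_m)$, where the $s_i$ are nonzero sections of a line bundle on $U$ with no common divisor. Let $E$ be the divisor of $s_0\cdots s_m$. Let $\mathcal F\subset T_U$ be the saturated subsheaf defined by $\ker d\pi$, and put $\ell=c_1(T_U/\mathcal F)$. Then $\ell$ is nonnegative on free curves and positive on very free curves. Lemma \ref{quotient} gives $E\cdot y=\ell(y)=0$.

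Put $k_0=2n+m+2$ and $k=jk_0$. Let $g$ be general in the family of $\gamma$, and consider the exact sequence
\[
0\to F\to T\to Q\to0,\qquad F=g^*\mathcal F,\quad T=g^*T_U .
\]
We have $h^0(Q)\ge\ell(\gamma)\ge k_0$. We also have $h^1(F)\le h^0(Q)$, since $H^1(T)=0$.

Attach $k_0$ general members of $y^j$ to the graph of $g$. Their tangent directions are general in $F$. The normal bundle on the handle becomes a modification $T'\supset T$, which is an extension of the same $Q$ by a bundle $F'\supset F$. Each pole lowers $h^1(F)$ by one until it vanishes. Hence the image of $H^0(T')\to H^0(Q)$ has dimension $h^0(Q)-h^1(F')\ge k_0$.

The map $\pi$ is defined along this comb and contracts the attached curves. So composition with $\pi$ is a morphism from the smooth deformation space of the comb to $\operatorname{Hom}(\PP^1,\PP^m)$. We have just shown that its differential has rank at least $k_0$. Therefore the maps $\pi\circ f$, with $f$ in the family of $\gamma y^k$, vary in dimension at least $k_0$.

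Put $u_1=0$ and $u_2=\infty$, and fix $f(u_1)$ and $f(u_2)$. The maps $\pi\circ f$ still vary in dimension at least $m+2$. Suppose that all ratios of points of $f^{-1}(E)$ were constant. Then locally
\[
\pi\circ f(t)=\bigl(c_0P_0(\lambda t):\dots:c_mP_m(\lambda t)\bigr)
\]
with fixed polynomials $P_i$. These maps depend on only $m+1$ parameters, a contradiction.
\end{proof}

\begin{prop}\label{extract}
Let $\sigma\subset\mathcal C\cup\{0\}$ be a closed cone. There are $\delta>0$ and a finite set $\mathcal Y$ of big Manin elements with the following property. Every Manin element $m$ with class in $\sigma$, and of sufficiently large degree $d$, is divisible by $y^{\lfloor\delta d\rfloor}$ for some $y\in\mathcal Y$.
\end{prop}
\begin{proof}
A nonzero linear form that is nonnegative on free curves is positive on $\mathcal C$. On $\sigma$ it is therefore at least a positive multiple of $\deg$. Applying this to prime divisors and to $-K_X$, we see that $m$ is big and that $\kappa(m)\ge\epsilon d$ for a fixed $\epsilon>0$.

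We use the following observation twice. Suppose that $m$ has at least $cd$ nontrivial factors. Then half of them have degree at most $2/c$. There are finitely many such sheets, so one of them occurs at least $c'd$ times, where $c'>0$ depends only on $c$.

By Theorem \ref{MBB} and Lemma \ref{factor}, $m$ has at least $\epsilon d/(n+1)$ factors. The observation and Lemma \ref{slide}(2) give a factorization
\begin{equation}\label{many}
m=y^a\gamma,\qquad a\ge\delta_1d,
\end{equation}
where $y=z^\#$ is Manin and belongs to a fixed finite set.

Suppose that $y$ is not big, and take $E,\ell,k$ from Lemma \ref{cross}. Choose $\delta_2>0$ so small that $s=\lfloor\delta_2d\rfloor$ satisfies $ks\le a/2$ and $ks\le\ell(m)$. We apply the lemma $s$ times. Before each application, $m$ is a power of $y$ times at most $s$ other factors. As $\ell(y)=0$, one of these factors has $\ell\ge k$. We combine it with $y^k$ and split it into two.

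At the end there are $s+1$ factors of positive degree on $E$, and at least $a/2$ copies of $y$ remain. By the observation, some sheet $z$ of bounded degree with $E\cdot z>0$ occurs a number of times proportional to $d$. Lemma \ref{slide}(2) then gives \eqref{many} again, with $yz^\#$ in place of $y$ and with a smaller constant $\delta_1$.

Let $D(y)\subset H^2(U,\RR)$ be the span of the prime divisors of degree zero on $y$. Every class in $D(yz^\#)$ vanishes on $z$, whereas $[E]\in D(y)$ does not. Hence $D(yz^\#)\subsetneq D(y)$. After at most $b_2(U)$ steps, $y$ is big. Only finitely many elements can occur at each step, so the constants can be chosen independently of $m$.
\end{proof}

\section{Geometric Manin's Conjecture}

\subsection{Proof of Theorem \ref{GMC}}
By Lemma \ref{basic} there is a big sheet $z$, and then $y=z^\#$ is big and Manin. Theorem \ref{stable}(1) shows that $[y]\in\mathcal C$, so $\mathcal C\ne\emptyset$.

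We may enlarge $\sigma$ so that it is spanned by finitely many rational rays in $\mathcal C$. If $\rho\in\mathcal C$ is rational, then $l\rho-[y]\in\mathcal C$ for large $l$. So each of these rays contains the class of an element $x_i\in\fM$ divisible by $y$. Each $x_i$ is big, and is Manin by Lemma \ref{slide}(1).

Let $S\subset H_2(U,\ZZ)$ be the preimage of $\sigma$. There is a constant $d_0$ such that, for every $\beta\in S$ with $\deg\beta>d_0$,
\begin{enumerate}
\item[(i)] $\beta-[x_i]\in S$ for some $i$;
\item[(ii)] every Manin element of class $\beta$ is divisible by $x_iy$ for all $i$.
\end{enumerate}
Here (i) holds because the $[x_i]$ span $\sigma$. Statement (ii) follows from Proposition \ref{extract} and Theorem \ref{stable}(3).

Write $m=x_i(yr)$ as in (ii). The factor $yr$ is again Manin, by Lemma \ref{slide}(1). We iterate this, choosing $i$ by (i) in terms of the class alone. We obtain a decomposition
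\[
\beta=\beta_0+\sum_i n_i[x_i],\qquad \beta_0\in S,\quad\deg\beta_0\le d_0,
\]
such that every Manin element of class $\beta$ is $m_0\prod_ix_i^{n_i}$ for some $m_0$ of class $\beta_0$.

There are finitely many possible $\beta_0$ and $m_0$. Apply Theorem \ref{stable} to each $x_i$. We find one integer $k$ such that, for all $i$,
\begin{itemize}
\item $m_0x_i^k=m_0'x_i^k$ whenever $m_0$ and $m_0'$ have the same class $\beta_0$;
\item each class $\beta_0+k[x_i]$ is the class of a free family.
\end{itemize}
For all but finitely many $\beta$, some $n_i$ exceeds $k$. The first property then gives uniqueness. The second, with Lemma \ref{slide}(1), gives existence. \qed

\subsection{Proof of Theorem \ref{examples}}
\begin{lem}\label{reduce}
Let $n\ge3$. Suppose that $n=3$ or that $K_X$ is divisible by $n-1$. If the requirements of {\rm(R)} hold for classes with $\kappa<n-1$, then $X$ satisfies {\rm(R)}.
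\end{lem}
\begin{proof}
Put $\lambda=\kappa(\alpha)$. We only need to treat $\lambda=n-1$, and $\lambda=n=3$. Suppose that a family of two-pointed maps of class $\alpha$ has evaluation image of dimension at least $\lambda+n\ge2n-1$. Then one marked point dominates $X$. So its image lies on a component $R$ belonging to a covering family, and $\kappa(R)\ge n-1$.

If the other point also lies on $R$, the pairs vary in dimension at most $\kappa(R)+n-1\le\lambda+n-1$. Otherwise it lies on a component with $\kappa\le\lambda-n+1\le1$. Such components sweep out a set of dimension at most $\lambda-1$. Both cases give a contradiction.
\end{proof}

In case (1) there are no rational curves with $\kappa<0$. The image of a stable map of fixed class with $\kappa\in\{0,1\}$ varies in dimension at most $\kappa$. So pairs of points on it vary in dimension at most $\kappa+2$, and Lemma \ref{reduce} applies.

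In cases (2) and (3), let $Y$ be the del Pezzo variety, with $-K_Y=(n-1)A$. On its blow-up at $r$ points we have $-K=(n-1)Q$, where $Q=A-\sum E_i$. By properness of the spaces of stable maps and semicontinuity of dimension, it suffices to verify (R) for one choice of distinct points in the smooth locus.

The intersection of $n-1$ general members of $|A|$ is a smooth elliptic curve $\Gamma$ in the smooth locus of $Y$ \cite{Fuj}. These members define a map $Y\dashrightarrow\PP^{n-2}$. The closures $S_t$ of its fibers are integral Gorenstein surfaces, smooth along $\Gamma$, with $-K_{S_t}=\Gamma$ ample. The general $S_t$ is smooth.

The set $T$ of $t$ with $S_t$ non-normal has dimension at most $\max(0,n-4)$. For $n=3$ this is clear. In case (3), $A$ is very ample, so the critical locus of our general projection has codimension at least $3$ in $Y\setminus\Gamma$. A non-normal $S_t$ contains a curve of critical points, which gives the bound.

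Let $X_0$ be the blow-up at very general points $p_1,\dots,p_r$ of $\Gamma$. The strict transforms of our $n-1$ divisors have class $Q$, and meet exactly in the strict transform $\tilde\Gamma$. So every rational curve $C\subset X_0$ has $Q\cdot C\ge0$. If $Q\cdot C=0$, then $C$ is disjoint from $\tilde\Gamma$ and comes from a curve in a single $S_t$. That curve cuts out a nonzero divisor $\sum m_ip_i$ on $\Gamma$. Call such rational curves \emph{null}. A connected union of null curves lies over a single $t$.

Let $T'$ be $\PP^{n-2}$ or a component of $T$, and suppose that the geometric generic surface over $T'$ is rational. Its divisors restrict to a countable set of classes on $\Gamma$, and this set does not depend on the $p_i$. So for very general $p_i$ it carries no null curve. In particular, null curves of a given class occur only over a set of dimension at most $n-3$.

Next we determine when null curves can move in $S_t$. If $S_t$ is irrational, it is birationally ruled over a curve of positive genus. Only finitely many of its rational curves then pass through the $p_i$. If $S_t$ is normal and rational, it has Du Val singularities \cite{HiW}. Null curves are then $K$-trivial on the minimal resolution of its strict transform, so they do not move. By the previous paragraph, moving null curves of a given class occur only over a subset of $T$ that contains no component of $T$. This subset is empty for $n\le4$, and has dimension at most $n-5$ otherwise.

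Hence the pairs of points joined by stable maps of a fixed class with $\kappa=0$ form a set of dimension at most
\[
\max\{(n-3)+2,\ (n-5)+4\}=n-1 .
\]
Lemma \ref{reduce} completes the proof. \qed

\end{document}
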